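# Exact cross-over law for the scree diagram of the ν-Hermite ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that the singular value decomposition (SVD) of ν-Hermite spectra gives a scree diagram that passes from rigid ($1/k$) to soft ($1/k^2$) behavior. We prove this cross-over and obtain its shape in closed form, for complete spectra of $N$ levels that are neither unfolded nor trimmed. The law holds for all mode numbers $k=o(N)$ whenever ν decays faster than every power of $1/\log N$. It follows from a stronger statement: the inverse covariance matrix of the levels equals, up to a factor $1+o(1)$, an explicit quadratic form built from the mean spectrum. The cross-over occurs at $k$ of order $\nu N+\log N$, so a rigid stretch survives even for independent levels.

## I. Introduction

The long-range fluctuations of a spectrum can be described by its normal modes. In the harmonic approximation, the $k$th mode of a Gaussian ensemble has variance proportional to $1/k$, whereas a Poisson sequence gives $1/k^2$ [1]. SVD extracts such modes from an ensemble of spectra without a prior unfolding [2]. Torres-Vargas, Méndez-Bermúdez, López-Vieyra and Fossion [3] applied it to the ν-Hermite ensemble [4] and observed numerically a cross-over between the two laws. This agrees with numerical and approximate analytical studies of unfolded spectra [5–7], which place the cross-over at a frequency of order $\nu N$.

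The closest rigorous results concern linear statistics or a fixed number of modes. For independent normal levels, the limiting covariance kernel of the ordered levels has eigenvalues $1/k$ [8]. For fixed $\nu N$, the level density is the weight of the associated Hermite polynomials [9,10], and these polynomials also diagonalize the global fluctuations [11]. Dworaczek Guera, Lambert and Peilen [12] recently proved a mesoscopic central limit theorem for a smooth linear statistic in the bulk, for general one-cut potentials and $N^{-1+\epsilon}\ll\nu\ll(\log N)^{-1-\epsilon}$. Its variance interpolates between the random-matrix and Poisson forms. These results do not determine the scree diagram, which depends on a growing number of modes at once and on the spectral edges.

Here we determine the whole covariance matrix of the ordered levels, including the extreme ones, with a relative error that tends to zero. From it we derive the scree diagram, with its constants, both for the covariance matrix and for a finite ensemble of spectra.

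Section II fixes the notation for SVD, and Sec. III states the results. Section IV treats the level density and the mean spacings. The covariance matrix is obtained in Sec. V and its eigenvalues in Sec. VI. Section VII contains the conclusions.

## II. Singular Value Decomposition

Let $x=(x_1<\dots<x_N)$ be a random spectrum with mean $\bar x$ and covariance matrix $\mathbf C$. Let $\mathbf X$ be the $M\times N$ matrix whose rows are independent copies of $x$, with singular values $\sigma_1\ge\sigma_2\ge\dots$. The scree diagram is the plot of $\sigma_k^2$ against $k$. As $M\to\infty$,
$$M^{-1}\mathbf X^T\mathbf X\to\bar x\bar x^T+\mathbf C .$$
The first term is the trend. The eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ of $\mathbf C$ are the partial variances of the fluctuations.

Bond $l$ joins levels $l$ and $l+1$. Its spacing is $s_l=x_{l+1}-x_l$, its mean spacing is $m_l=\mathbb Es_l$, and its rank is $r=\min(l,N-l)$.

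We write $A\sim B$ for $A/B\to1$, and use $\lesssim$ and $\asymp$ for bounds up to constants. An event is *overwhelmingly likely* if its complement has probability $O(N^{-p})$ for every $p$.

## III. ν-Hermite ensemble

In the normalization of Ref. [3], the ordered levels have density proportional to $e^{-U}$, where [4]
$$U(x)=\tfrac12\sum_i x_i^2-\nu\sum_{i<j}\log(x_j-x_i).\tag{1}$$
Throughout, $N\to\infty$ and $\nu=\nu_N\ge0$ satisfies
$$\nu\,(\log N)^p\to0\quad\text{for every }p.\tag{2}$$
This includes $\nu=N^{-\gamma}$ for every $\gamma>0$, and $\nu=0$. Put $c=\nu N/2$. For $u\in\mathbb R^N$ define
$$\mathcal A(u)=|u|^2+\mathcal S(u)+\mathcal R(u),\qquad
\mathcal S(u)=\sum_l\frac{(u_{l+1}-u_l)^2}{m_l^2},\qquad
\mathcal R(u)=\nu\sum_{i<j}\frac{(u_j-u_i)^2}{(\bar x_j-\bar x_i)^2}.\tag{3}$$

**Theorem 1.** Uniformly in $u\in\mathbb R^N$,
$$u^T\mathbf C^{-1}u=(1+o(1))\,\mathcal A(u).\tag{4}$$

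The part $|u|^2+\mathcal R$ is the Hessian of $U$ at the mean spectrum. The nearest-neighbor term $\mathcal S$ is entropic. It is absent from the harmonic approximation, and it produces the soft modes.

For a mode number $k$, define $L\ge2\sqrt c$ by
$$\Phi(L)=\log\frac Nk,\qquad\Phi(t)=\int_{2\sqrt c}^t\sqrt{s^2-4c}\,ds,\tag{5}$$
and then define $\mu_k$ by
$$k=\frac2\pi\int_0^{\mu_k}\arcsin\min\Big(1,\frac{L}{2\sqrt{c+n}}\Big)\,dn.\tag{6}$$

**Theorem 2.** For every sequence $1\le k=o(N)$, one has $\lambda_k\sim1/\mu_k$.

**Corollary.** Suppose $M/N$ is bounded below, as for the choice $M=N/4$ of Ref. [3]. Then, in probability, $\sigma_1^2/M\sim N(1+c)$, $\sigma_2^2/M\to1$, and $\sigma_k^2/M\sim1/\mu_k$ for $3\le k=o(N)$.

The integral (6) is elementary. With $\kappa=L^2/4$, it gives $\mu_k=k$ for $k\le\kappa-c$. For larger $k$,
$$c+\mu_k=\frac{\kappa}{\sin^2\vartheta},\qquad c+k=\kappa\,\frac{2\vartheta+\sin2\vartheta}{\pi\sin^2\vartheta},\qquad0<\vartheta\le\frac\pi2.\tag{7}$$
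Since $L^2\asymp c+\log(N/k)$, the cross-over scale is $k_*=c+\log N$:
$$\lambda_k\sim\frac1k\quad(k\ll k_*),\qquad\lambda_k\sim\Big(\frac{2L}{\pi k}\Big)^2\quad(k_*\ll k\ll N).\tag{8}$$

If $\nu N\gg\log N$, then $\kappa\sim c$, and $c\lambda_k$ is asymptotically a function of $k/c$ alone. Its two asymptotes meet at $k=8\nu N/\pi^2$.

If $\nu N$ is bounded, the law $\lambda_k\sim1/k$ holds up to $k=\frac12\log N$. The soft branch is then $8\log(N/k)/(\pi k)^2$.

## IV. Level density and mean spacings

By continuity at fixed $N$, we may assume $\nu>0$. Set
$$a=\nu/2,\qquad\omega=(1+c)^{1/6},\qquad N_*=N/(1+c).$$
Then $aN_*\le1$, and by (2), $N_*$ exceeds every power of $\log N$.

The function $U$ is convex, so every linear combination $Y$ of the levels is log-concave. If $Y$ has standard deviation $\sigma$, then its density is at most $1/\sigma$, and $\mathbb P(|Y-\mathbb EY|>\theta\sigma)\le e^{1-\theta}$ [13]. In particular, $\mathbb Es_l^2\lesssim m_l^2$.

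### A. The reference density

For a standard normal $X$, $b>0$ and $\operatorname{Im}z>0$, let
$$\phi_b(z)=\mathbb E(X-z)^{-b}=\frac{e^{i\pi b/2}}{\Gamma(b)}\int_0^\infty u^{b-1}e^{izu-u^2/2}\,du .$$
These functions are entire and satisfy
$$\phi_b'=b\phi_{b+1},\qquad\phi_b+z\phi_{b+1}+(b+1)\phi_{b+2}=0.\tag{9}$$
The associated Hermite polynomials are defined by $h_{-1}=0$, $h_0=1$ and
$$t\,h_n=\sqrt{c+n+1}\,h_{n+1}+\sqrt{c+n}\,h_{n-1}.\tag{10}$$
They form an orthonormal basis of $L^2(\rho)$, where $\rho(t)=e^{-t^2/2}/[\sqrt{2\pi}\,\Gamma(c+1)|\phi_c(t)|^2]$ is a probability density with Stieltjes transform $\phi_{c+1}/\phi_c$ [9]. By (9) and (10),
$$G_n(z):=\int\frac{h_n(t)\rho(t)}{t-z}\,dt=(-1)^n\sqrt{(c+1)_n}\;\frac{\phi_{c+n+1}(z)}{\phi_c(z)},\tag{11}$$
where $(b)_n$ is the rising factorial.

We use a formula of Nicholson type [14]:
$$\Gamma(b)|\phi_b(t)|^2=I_b(t):=\int_0^1\frac{y^{b-1}}{\sqrt{1-y^2}}\,e^{-t^2y/(1+y)}\,dy.\tag{12}$$
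To verify it, write $|\phi_b|^2$ as a double integral over $u,v$, and change to the variables $u-v$ and $uv$. Represent the Jacobian as $(u+v)^{-1}=\int_0^\infty(2\pi\tau)^{-1/2}e^{-\tau(u+v)^2/2}d\tau$. Integrate out the two variables and put $y=1/(1+2\tau)$.

Let $F$ be the distribution function of ρ, and put
$$\bar F=1-F,\qquad H=-\rho'/\rho,\qquad g=\rho/\bar F,\qquad P=(1+c)\bar F .$$
By (9), $G_0'+cG_0^2+zG_0+1=0$. On the real axis, the imaginary and real parts of this equation give
$$H=t+2c\operatorname{Re}G_0,\qquad2H'+H^2=t^2-4c+2+(2\pi c\rho)^2.\tag{13}$$

**Lemma 1.** The following hold uniformly in $c>0$ and $t\ge0$.

(a) ρ is even and log-concave, $\rho(0)\asymp(1+c)^{-1/2}$, and $0\le H(t)\le t$.

(b) If $P\ge1/4$, then $g\asymp\omega P^{-2/3}$. If $P\le1/4$, then $\omega\lesssim g\lesssim\omega\sqrt{\log(1/P)}$.

(c) If $P(t)\to0$, then $g(t)/\omega\to\infty$. If also $\log P(t')\sim\log P(t)$, then $g(t')\sim g(t)$.

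(d) As $p\to0$, $\bar F^{-1}(p)\sim\Phi^{-1}(\log(1/p))$.

*Proof.* Putting $y=e^{-2s}$ in (12) gives
$$\frac1{c\rho(t)}=2\sqrt{2\pi}\int_0^\infty\frac{e^{-2c(s-\tanh s)-\frac12(4c-t^2)\tanh s}}{\sqrt{1-e^{-4s}}}\,ds .$$
This is a mixture of log-convex functions of $t$, so ρ is log-concave. Also, $H/t$ is an average of $\tanh s$. Since $s-\tanh s\asymp\min(s,s^3)$,
$$(1+c)\rho(t)\asymp\omega+\sqrt{4c-t^2},\qquad t\le2\sqrt c.\tag{14}$$
(For $c\le1$, both sides are of order one.) This proves (a).

For $t\ge2\sqrt c$, put $q=\sqrt{t^2-4c}$. By (13) and (14),
$$q^2\le2H'+H^2\le q^2+O(\omega^2).$$
Since $H'\ge0$, the upper bound gives $H^2\le q^2+O(\omega^2)$. Comparison with the constant-coefficient equation gives $H(t+u)\ge q(t)\tanh(q(t)u/2)$ for $u\ge0$.

Over a distance $O(1/(\omega+q))$, the function $q^2$ changes by $O(\omega^2)$, because $t\lesssim\omega^3+q$. Moreover, $q(t+1/\omega)\gtrsim\omega$. Inserting these facts in $1/g(t)=\int_0^\infty\exp(-\int_t^{t+u}H)\,du$ yields
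$$g\asymp\omega+q,\qquad g\sim q\ \text{ as }q/\omega\to\infty.$$

It follows that $P(2\sqrt c)\asymp1$ and $\log(1/P)=\int_{2\sqrt c}^tg+O(1)$. If $q=O(\omega)$, then $t-2\sqrt c=O(1/\omega)$ and $P\asymp1$. If $q\ge\omega$, concavity of $q$ gives $\Phi\ge(t-2\sqrt c)q/2\gtrsim q^2/\omega^2$. Hence $P\to0$ exactly when $q/\omega\to\infty$, and then $\log(1/P)\sim\Phi(t)$. This proves (b) for $t\ge2\sqrt c$. It also proves (c), because $q$ is a concave increasing function of Φ that vanishes at zero.

For $t\le2\sqrt c$, integrating (14) gives $P\asymp[1+\omega(2\sqrt c-t)]^{3/2}$ and $(1+c)\rho\asymp\omega P^{1/3}$. This completes (b).

For (d), first let $c=O(\log(1/p))$. Then $\log(1/p)\sim\log(1/P)\sim\Phi(\bar F^{-1}(p))$, and convexity of Φ gives the claim. If instead $c/\log(1/p)\to\infty$, the estimates above show that both sides are $\sim2\sqrt c$. ∎

Log-concavity has two further consequences. The function $g$ is increasing. The function $p\mapsto\rho(F^{-1}(p))$ is concave and nonnegative, so
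$$\Big|\frac{\rho(F^{-1}(p'))}{\rho(F^{-1}(p))}-1\Big|\le\frac{|p'-p|}{\min(p,1-p)}.\tag{15}$$

### B. An exact second moment

Let $\Psi(z)=\prod_j(x_j-z)^{-a}$ and $f=\Psi/\phi_c-1$. The identity $\mathbb E\Psi=\phi_c$ is a known duality [15], related to the Markov–Krein transform [16]. The polynomials $Y_n$ below are the one-row generalized Hermite polynomials [17]. We derive the facts we need.

**Lemma 2.** For $\operatorname{Im}z>0$,
$$\mathbb E|f(z)|^2=c\sum_{n\ge1}\frac{(a)_n}{n!}\,|G_{n-1}(z)|^2.\tag{16}$$

*Proof.* Let $\mathcal L=\Delta-\nabla U\cdot\nabla$. On symmetric polynomials, $\mathbb E[f_1\mathcal Lf_2]=-\mathbb E[\nabla f_1\cdot\nabla f_2]$. Direct differentiation gives
$$\mathcal L\Psi=(\partial_z^2+z\partial_z+c)\Psi,\qquad(z-w)\nabla\Psi(z)\cdot\nabla\Psi(w)=a(\partial_z-\partial_w)\Psi(z)\Psi(w).\tag{17}$$

Let $p$ be an independent Dirichlet$(a,\dots,a)$ vector, put $X=p\cdot x$, and define $\mathcal K\varphi=\mathbb E[\varphi(X)\mid x]$. The Dirichlet integral gives $\Psi(z)=\mathcal K(\cdot-z)^{-c}$. The function $(X-z)^{-c}$ obeys the first identity in (17) with $\partial_X^2-X\partial_X$ in place of $\mathcal L$. Expanding in $1/z$ shows that $\mathcal L\mathcal K=\mathcal K(\partial_X^2-X\partial_X)$ on polynomials.

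Thus $Y_n=\frac{(c)_n}{n!}\mathcal K\mathrm{He}_n$ satisfies $\mathcal LY_n=-nY_n$, where $\mathrm{He}_n$ is the monic Hermite polynomial. The $Y_n$ are therefore orthogonal. In particular $\mathbb E\,\mathrm{He}_n(X)=0$ for $n\ge1$, so $X$ is standard normal. The Hermite expansion of $(X-z)^{-c}$ now gives
$$\Psi(z)=\sum_{n\ge0}(-1)^n\phi_{c+n}(z)\,Y_n .$$
This holds in $L^2$, and also as a formal series in $1/z$ after removing the factor $(-z)^{-c}$.

Put $\alpha_n=\mathbb EY_n^2$ and $V_b=\phi_{b+1}(z)\phi_b(w)-\phi_b(z)\phi_{b+1}(w)$. Take expectations in the second identity of (17), coefficient by coefficient, and use (9):
$$\sum_nn\alpha_n\,[V_{c+n-1}-(c+n)V_{c+n}]=a\sum_n\alpha_n(c+n)V_{c+n}.$$
The series $V_{c+n}$ have leading terms of distinct degrees. Hence $(n+1)\alpha_{n+1}=(a+n)(c+n)\alpha_n$, that is, $\alpha_n=(a)_n(c)_n/n!$. With (11), this is (16). ∎

### C. Rigidity

Let $D(t)=\#\{j:x_j\le t\}-NF(t)$ and $\eta=N^{-20}$.

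**Lemma 3.** The event $\Omega_0=\{\sup|D|\le N_*^{2/3},\ \max|x_j|\le N\}$ is overwhelmingly likely. On it, $|\Psi(t+i\eta)|\sim|\phi_c(t)|$ uniformly in $t\in\mathbb R$.

*Proof.* On the real axis, $c|G_{n-1}|^2=I_{c+n}/I_c$. This is the mean of $y^n$ under the weight in (12), so it is largest at $t=0$. There $I_b(0)\asymp\sqrt{1+b}/b$. The maximum principle and (16) give, throughout the upper half-plane,
$$\mathbb E|f|^2\lesssim\frac{ac}{\sqrt{1+c}}\sum_{n\ge1}\frac{n^{a-1}}{\sqrt{c+n}}\lesssim a^2N_*\log N.$$
Bessel's inequality also gives $\mathbb E|f(z)|^2\le ac/(\operatorname{Im}z)^2$. By Cauchy's estimate,
$$\mathbb E\int_\eta^\infty|f'(t+iy)|\,dy\lesssim a\sqrt{N_*}\log^2N=o(1).$$

Since $\phi_c'/\phi_c=cG_0$, the branch of $\log(1+f)$ that vanishes at $i\infty$ is
$$\Lambda(z)=a\int\frac{D(s)}{s-z}\,ds.\tag{18}$$
Following this branch down the vertical ray, we obtain $|\Lambda(t+i\eta)|\lesssim a\sqrt{N_*}\log^2N$ with probability at least $0.95$, for each $t$.

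Now $\operatorname{Im}\Lambda(t+i\eta)/(\pi a)$ is the Poisson average of $D$. The counting function is monotone and ρ is bounded, so $D(t)$ lies between the averages at $t-1/N$ and $t+1/N$, up to $O(1)$. Thus, for each $t$,
$$\mathbb P(|D(t)|\le\Delta_0)\ge0.9,\qquad\Delta_0\asymp\sqrt{N_*}\log^2N.$$

Take $i$ with $\min(i,N-i)\ge N_*^{2/3}/2$. Then $|NF(x_i)-i|\le2\Delta_0$ with probability at least $0.8$. Log-concavity of $x_i$ and (15) make $|NF(x_i)-i|\lesssim\Delta_0\log^2N$ overwhelmingly likely. A union bound and the ordering of the remaining levels give the bound on $D$. The bound on $\max|x_j|$ holds because $|x|^2$ is chi-squared with $N+\nu N(N-1)/2=o(N^2)$ degrees of freedom.

On $\Omega_0$, we have $|D(s)|=N\bar F(|s|)$ for $|s|>N$. This part of (18) is negligible, since ρ is log-concave with variance $1+c\le N$. Hence $\sup_t|\Lambda(t+i\eta)|\lesssim aN_*^{2/3}\log N\to0$. Finally, $|\phi_c'/\phi_c|\le\sqrt c$, so $|\phi_c(t+i\eta)|\sim|\phi_c(t)|$. ∎

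### D. Mean spacings

Let $y_l=F^{-1}(l/N)$ and $g_r=g(y_{N-r})$. A bond of rank $r$ has $N\rho(y_l)=rg_r$. We state the next lemma for $l\ge N/2$; its mirror image covers the other bonds.

**Lemma 4.** Uniformly in $l$, $m_l\sim1/(rg_r)$. There is an event Ω with $\mathbb P(\Omega^c)\le N^{-12}$ such that, for every function $\varphi(t)$ that may also depend on $x_1,\dots,x_l$,
$$\Big(\mathbb E\Big[1_\Omega\int_{x_l}^{x_{l+1}}\varphi(t)\,dt\Big]\Big)^2\le(1+o(1))\,m_l^2\;\mathbb E\,\varphi(x_{l+1})^2.\tag{19}$$

*Proof.* Let $x^{(j)}$ be the spectrum with level $j$ removed. Let $w_j(t)$ be the probability density proportional to $e^{-t^2/2}\prod_{i\ne j}|t-x_i|^\nu$, and put $W_j(t)=\int_t^\infty w_j$. Resampling one level gives, for $\psi\ge0$,
$$\mathbb E\sum_j\psi(x_j,x^{(j)})=\mathbb E\sum_j\int\psi(t,x^{(j)})\,w_j(t)\,dt.\tag{20}$$

*Step 1: the conditional density.* Put $\delta=N^{-15}$, and let $d(t)$ be the distance from $t$ to the spectrum. We have $\eta^\nu\to1$, $N^\nu\to1$ and $N\eta^2/\delta^2\to0$. Lemma 3 therefore shows that, on $\Omega_0$,
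$$w_j\le(1+o(1))\rho\ \text{ everywhere},\qquad w_j\ge(1-o(1))\rho\ \text{ if }|t|\le N,\ d(t)\ge\delta.\tag{21}$$
The excluded set has ρ-measure $O(N\delta)$, so it does not affect the normalization.

By (20) and (21), some spacing is below $2\delta$ with probability $O(N^2\delta)$. If none is, then at most one level lies within δ of any point. In that case,
$$w_j(t)\ge(1-o(1))\,\rho(t)\min(1,d(t)/\delta)^\nu,\qquad|t|\le N.\tag{22}$$

*Step 2: the location of a bond.* We claim that
$$g(x_l)\ge(1-o(1))g_r\tag{23}$$
is overwhelmingly likely, and that $g(x_{l+1})\le(1+o(1))g_r$ with probability $1-o(1)$. For $r\ge N_*^{3/4}$, both follow from Lemma 3 and (15).

For smaller $r$, let $S$ count the levels above the point $t$ defined by $N\bar F(t)=\theta$. First take $\theta=2r+\log^2N$. By (20) and (21), for $n\le\theta$,
$$(n+1)\,\mathbb P(S=n+1)\ge(1-o(1))\,\theta\,\mathbb P(S=n,\ \Omega_0).$$
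Hence $\mathbb P(S=n)\le\frac34\mathbb P(S=n+1)+\mathbb P(\Omega_0^c)$ when $n+1\le0.7\theta$. Iteration shows that $S>\theta/2$, and so $x_l>t$, is overwhelmingly likely.

Next take $\theta=r/\log N$. Then $\mathbb ES\lesssim\theta$, so $x_{l+1}\le t$ with probability $1-o(1)$. For both choices, $\log(\theta/N_*)\sim\log(r/N_*)$, and Lemma 1(c) proves the claim.

Let Ω be the part of $\Omega_0$ on which all spacings exceed $2\delta$, and (23) and its mirror image hold for all bonds.

*Step 3: two identities.* With $\zeta=\sum_{j>l}w_j/W_j$,
$$\mathbb E\,\varphi(x_{l+1})^2=\mathbb E\int_{x_l}^{x_{l+1}}\varphi^2\zeta\,dt,\qquad r\,m_l=\mathbb E\,\frac{W_{l+1}(x_{l+1})}{w_{l+1}(x_{l+1})}.\tag{24}$$
To see this, fix $N-1$ levels and draw two further points $t,t'$ independently from their conditional density $w$. Require that $t<t'$ and that exactly $l$ of the fixed levels lie below $t$. Integrate $\varphi(t)^2/W(t)$, respectively $1/w(t)$. Applying (20) with $t$ as the missing level gives one side of each identity. Applying it with $t'$ gives the other.

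On Ω, (21)–(23) give $\zeta\ge(1-o(1))\,rg_r\min(1,d/\delta)^\nu$ on $(x_l,x_{l+1})$. Consequently,
$$\int_{x_l}^{x_{l+1}}\zeta\ge(1-o(1))\,rg_rs_l,\qquad\int_{x_l}^{x_{l+1}}\frac1\zeta\le(1+o(1))\frac{s_l}{rg_r}.$$
The first identity in (24) with $\varphi=1$ gives $m_l\le(1+o(1))/(rg_r)$, because $\mathbb E[s_l1_{\Omega^c}]=o(m_l)$. The second identity, with (21) and Step 2, gives the reverse bound. Finally, (19) is the Cauchy–Schwarz inequality with weight ζ. ∎

**Lemma 5.** The quantities $\max_lrm_l^2$, $\sum_lm_l^2$ and
$$\varepsilon_N=\max_l\ \nu\,m_l^2\sum_{i\le l<j}(\bar x_j-\bar x_i)^{-2}$$
all tend to zero.

*Proof.* Apply Lemma 1 with $P=r/N_*$. Ranks $r\ge N_*/4$ contribute $O(1/N_*)$ to the first two quantities. For smaller ranks, $m_l^2\asymp1/(rg_r)^2$ with $g_r\gtrsim\omega$, and $g_r/\omega\to\infty$ for $r\le\sqrt{N_*}$. This proves the first two claims.

For the third, take $l\le N/2$. By (15), $\bar x_j-\bar x_i\gtrsim(j-i)m_l$ if $j\le2l$, and $\bar x_j-\bar x_i\gtrsim1/g_{\lfloor j/2\rfloor}$ if $j>2l$. The expression in question is thus at most a constant times
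$$\nu\log N+\frac{\nu}{l\,g_l^2}\sum_{l\le r\le N/2}g_r^2 .$$
By Lemma 1(b), the last sum is $O(lg_l^2)$ if $l\ge N_*/4$, and $O(\omega^2N_*)$ otherwise. The second term is correspondingly $O(\nu)$ or $O(\omega^2/(lg_l^2))$. Both tend to zero uniformly. ∎

## V. Covariance matrix

We now prove Theorem 1. Put $\mathcal J=u^T\mathbf C^{-1}u$, $i_0=\lceil N/2\rceil$ and $b_l=(u_{l+1}-u_l)/m_l$, so that $\mathcal S(u)=\sum b_l^2$.

Call a pair $i<j$ *near* if $j-i\le n_1=N_*^{1/3}$, and *far* otherwise. A difference quotient in (3) is a weighted average of the $b_l$ with $i\le l<j$. Near pairs therefore contribute at most $\nu n_1^2\,\mathcal S=o(\mathcal S)$ to $\mathcal R$.

### A. Lower bound on $\mathcal J$

We linearize the entropy along a triangular transport map, a method used for variance inequalities in Ref. [18].

Tilt the law of $x$ by $\exp(\tau\,x^T\mathbf C^{-1}u)$. The mean moves by $\tau u+O(\tau^2)$, and the relative entropy is $\tau^2\mathcal J/2+O(\tau^3)$. Let $T$ be the increasing triangular (Knothe) map onto the tilted law, with coordinates taken in the order
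$$i_0,\ i_0+1,\ \dots,\ N,\ i_0-1,\ \dots,\ 1.$$
For $0\le\theta\le1$, set $T^\theta=x+\theta(T-x)$ and
$$E(\theta)=U(T^\theta)-U(x)-\sum_i\log\partial_iT_i^\theta .$$
The map $T^\theta$ is injective and preserves the ordering. Hence $\mathbb Ee^{-E(\theta)}\le1$, and so $\mathbb EE(\theta)\ge0$. The function $E$ is convex with $E(0)=0$, and monotone convergence gives $\mathbb EE'(0)\ge0$. Since $\mathbb EE(1)$ is the relative entropy, that entropy is at least
$$\mathbb E[E(1)-E'(0)]=\mathbb E\Big[\tfrac12|T-x|^2+\nu\sum_{i<j}\Theta\Big(\frac{T_j-T_i}{x_j-x_i}\Big)+\sum_i\Theta(\partial_iT_i)\Big],$$
where $\Theta(y)=y-1-\log y$.

In the coordinates $x_{i_0},s_1,\dots,s_{N-1}$, the conditional density of a spacing $s$, given the earlier coordinates, is $s^\nu$ times a positive function. The logarithmic derivatives of this function in τ and in the earlier coordinates are locally bounded up to $s=0$. Thus $v=\partial_\tau T|_{\tau=0}$ exists, and $v_{l+1}-v_l=O(s_l)$ as $s_l\to0$. For $l\ge i_0$ it follows that
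$$v_{l+1}-v_l=\int_{x_l}^{x_{l+1}}\partial_{l+1}v_{l+1}\,dt,$$
and the mirror identity holds for $l<i_0$.

The family $(T-x)/\tau$ is bounded in $L^2$, so $\mathbb Ev=u$. Fatou's lemma gives
$$\mathcal J\ge\mathbb E\Big[|v|^2+\nu\sum_{i<j}\frac{(v_j-v_i)^2}{(x_j-x_i)^2}+\sum_i(\partial_iv_i)^2\Big].$$
Apply Cauchy–Schwarz to the first two terms and (19) to the third. Removing $1_\Omega$ from (19) costs $o(\mathcal J)$ in total, since $m_l\gtrsim1/N$ and $|\mathbb E[(v_{l+1}-v_l)1_{\Omega^c}]|\le2N^{-6}\sqrt{\mathcal J}$. Therefore
$$(1+o(1))\,\mathcal J\ge|u|^2+\mathcal S(u)+\nu\sum_{i<j}\frac{(u_j-u_i)^2}{\mathbb E(x_j-x_i)^2}.\tag{25}$$
Keeping only $\mathcal S$ and dualizing, we find, for large $N$ and all coefficients $A_l$,
$$\operatorname{Var}\sum_lA_ls_l\le2\sum_lA_l^2m_l^2.\tag{26}$$

Consider a far pair, and put $n_0=\lceil\log^6N\rceil$. If the pair spans a bond of rank at most $n_0$, it also spans the bonds on that side with ranks between $n_0$ and $n_1$. By Lemma 4 and monotonicity of $g$, the first group has mean length $O(\log n_0/g_{n_0})$, while the second has mean length $\gtrsim\log(n_1/n_0)/g_{n_0}$. So bonds of rank at most $n_0$ carry a fraction $o(1)$ of $\bar x_j-\bar x_i$. By (15), every other spanned bond has $m_l\lesssim(\bar x_j-\bar x_i)/n_0$.

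Now use (26), and apply the log-concave tail bound to the total length of those other bonds. Uniformly over far pairs,
$$\mathbb E(x_j-x_i)^2\sim(\bar x_j-\bar x_i)^2,\qquad x_j-x_i\ge(1-o(1))(\bar x_j-\bar x_i),\tag{27}$$
where the inequality is overwhelmingly likely. Equations (25) and (27) give $\mathcal J\ge(1-o(1))\mathcal A(u)$.

### B. Upper bound on $\mathcal J$

This is a Cramér–Rao argument. Define a new field $v$ by $v_{i_0}=u_{i_0}$ and $v_{l+1}-v_l=b_ls_l$, so that $\mathbb Ev=u$. For small τ, the map $x\mapsto x+\tau v$ is a bijection of the ordered configurations with Jacobian $\prod_l(1+\tau b_l)$.

Differentiate this change of variables in τ. With $Z=v\cdot\nabla U-\sum b_l$, we obtain
$$\mathbb EZ=0,\qquad\mathbb E[xZ]=u,\qquad\mathbb EZ^2=\sum_lb_l^2+\mathbb E[v^T(\nabla^2U)v].$$
Cauchy–Schwarz then gives
$$\mathcal J\le\mathbb EZ^2=\mathcal S(u)+\mathbb E|v|^2+\nu\sum_{i<j}\mathbb E\frac{(v_j-v_i)^2}{(x_j-x_i)^2}.$$

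By (26) and Lemma 5,
$$\mathbb E|v|^2\le|u|^2+2\sum_lrm_l^2b_l^2=|u|^2+o(\mathcal S).$$
Each difference quotient is again a weighted average of the $b_l$. Near pairs, and the event on which (27) fails, therefore contribute $o(\mathcal S)$. By (26) and (27), the rest is at most
$$(1+o(1))\,\nu\sum_{i<j}\frac{(u_j-u_i)^2+2\sum_{i\le l<j}b_l^2m_l^2}{(\bar x_j-\bar x_i)^2}\le(1+o(1))(\mathcal R+2\varepsilon_N\mathcal S).$$
Hence $\mathcal J\le(1+o(1))\mathcal A(u)$, which proves Theorem 1. ∎

## VI. Scree diagram

By Theorem 1 and the min–max principle, $1/\lambda_k$ is asymptotic to the $k$th smallest eigenvalue of $\mathcal A$. After passing to subsequences, it suffices to prove Theorem 2 when $k/k_*\to\infty$ and when $k=O(k_*)$.

### A. Soft range: $k/k_*\to\infty$

Fix a small $\epsilon>0$, and split the pairs in $\mathcal R$ at the distance $d=\epsilon/\sqrt{k_*}$. Write $m_{\min}\asymp\sqrt{1+c}/N$ for the least mean spacing.

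By Lemma 1(a,d), $|H|\lesssim\sqrt{k_*}$ on $[y_1,y_{N-1}]$. Mean spacings within distance $d$ of each other are therefore comparable. Jensen's inequality bounds the contribution of pairs at distance at most $d$ by
$$O(\nu d/m_{\min})\,\mathcal S=O(\epsilon)\,\mathcal S.$$
The other pairs contribute $O(\nu/d^2+\nu/(dm_{\min}))|u|^2$. Thus
$$\mathcal S\le\mathcal A\le(1+O(\epsilon))\,\mathcal S+O(k_*/\epsilon^2)\,|u|^2.\tag{28}$$

Cut the chain $\mathcal S$ at the bonds of rank $\lceil(1+\epsilon)^j\rceil$, $j\ge0$. This is a perturbation of rank $O(\epsilon^{-1}\log N)=o(k)$. On each piece, $m_l$ is constant up to a factor $1+O(\epsilon)$. A uniform chain of $n$ sites with spacing $m$ has eigenvalues $4m^{-2}\sin^2(\pi j/2n)$, $0\le j<n$. The number of eigenvalues of $\mathcal S$ below μ is therefore
$$\frac2\pi\sum_l\arcsin\min\Big(1,\ \tfrac12(1+O(\epsilon))\,m_l\sqrt\mu\Big)+o(k).$$

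Take $\sqrt\mu=\theta k/L$ with θ fixed. Bonds of rank below $\epsilon k$ contribute at most $2\epsilon k$. Let $t=\bar F^{-1}(\epsilon k/N)$, so that $t\sim L$ by Lemma 1(d). The remaining bonds have total mean length $\sim2L$. For each of them,
$$m_l\sqrt\mu\lesssim\frac{\theta}{\epsilon Lg(t)}\to0,$$
because $t\,g(t)\ge\int_0^tg=\log(N/2\epsilon k)\to\infty$.

The count is thus $(2\theta/\pi+O(\epsilon)+o(1))k$. Hence the $k$th eigenvalue of $\mathcal S$ is $\sim(\pi k/2L)^2$. This is much larger than $k_*$, so (28) gives the same asymptotics for $\mathcal A$, in agreement with (6).

### B. Cross-over range: $k=O(k_*)$

*Step 1: the continuum form.* Define
$$Q(\xi)=\int(\xi^2+\xi'^2)\rho+c\iint\Big(\frac{\xi(t)-\xi(s)}{t-s}\Big)^2\rho(t)\rho(s)\,dt\,ds .$$
For a polynomial $p$, integration by parts and the first identity in (13) give $Q(\xi,p)=\int\xi\,(\mathsf Ap)\,\rho$, where
$$\mathsf Ap=p+tp'-p''+2c\int\frac{p(t)-p(s)-p'(t)(t-s)}{(t-s)^2}\rho(s)\,ds .$$
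The operator $\mathsf A$ is symmetric and maps $t^n$ to $(n+1)t^n$ plus lower terms. Hence $\mathsf Ah_n=(n+1)h_n$. It follows that $\|\mathsf A^{1/2}\xi\|^2=Q(\xi)$ for polynomials. By Bessel's inequality, $\|\mathsf A^{1/2}\xi\|^2\le Q(\xi)$ for bounded Lipschitz functions.

Fix a large integer $B$. Let χ be the indicator of $[y_B,y_{N-B}]$, and let $\ell_1\ge\ell_2\ge\dots$ be the eigenvalues of $\chi\mathsf A^{-1}\chi$.

*Step 2: comparison of the forms.* We pair vectors and functions by $u_i=\xi(y_i)$ for $B\le i\le N-B$, in two ways.

1. Given a polynomial ξ, extend $u$ by constants outside this range.
2. Given $u$, let ξ be linear between these nodes and constant outside them.

With $\epsilon_B=O(1/B)+o(1)$, we claim that
$$\mathcal A(u)\le(1+\epsilon_B)NQ(\xi)\ \text{ in case 1},\qquad NQ(\xi)\le(1+\epsilon_B)\mathcal A(u)\ \text{ in case 2}.\tag{29}$$

Let $\tilde u$ equal $u_i$ on the cell $(y_{i-1},y_i]$, which has ρ-measure $1/N$. Call the cells with $B<i\le N-B$ inner. On an inner cell, let $e_i$ be $N\int\xi'^2\rho$ over that cell. By (15), Lemma 4 and Cauchy–Schwarz,
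$$b_{i-1}^2\le(1+\epsilon_B)e_i,\qquad|\tilde u-\xi|^2\lesssim m_i^2e_i.\tag{30}$$
In case 2, the first relation is an equality up to a factor $1+\epsilon_B$. Since $\max m_i\to0$, this compares the gradient and $L^2$ terms on the inner cells.

For inner cells with $|i-j|>B$, the distance between their points is $|\bar x_i-\bar x_j|$ up to a factor $1+\epsilon_B$. By (30), the double integral of $\tilde u-\xi$ over these pairs contributes $O(\varepsilon_N)\sum e_i$ to $NQ$. We may therefore replace ξ by $\tilde u$ there. Inner pairs with $|i-j|\le B$ contribute $O(\nu B^2)\mathcal S$ to $\mathcal A$, and the same to $NQ$ in case 2.

On the left side of each inequality in (29), the vector or function is constant in the two outer regions. The outer terms are thus at most $O(B^2)$ times
$$u_B^2+\nu\sum_{j>B}\frac{(u_j-u_B)^2}{(\bar x_j-\bar x_B)^2},$$
plus the mirror expression. Since $(u_i-u_j)^2\le\mathcal S\sum_lm_l^2$, averaging over $j$ gives
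$$\max_iu_i^2\le\frac2N|u|^2+2\mathcal S\sum_lm_l^2=o(\mathcal A(u)).\tag{31}$$
For the sum, fix an integer $K$. If $j>B+K$, write $u_j-u_B=(u_j-u_i)+(u_i-u_B)$ and average over $B<i\le B+K$. Bound the differences among the sites $B,\dots,B+K$ by Cauchy–Schwarz. The sum is then at most $2\mathcal R/K+2K\varepsilon_N\mathcal S$. As $K$ is arbitrary, it is $o(\mathcal A(u))$, and (29) follows.

By (30) and (31), the linear map that produces $\tilde u-\chi\xi\in L^2(\rho)$ has squared Hilbert–Schmidt norm $O(\sum m_l^2)+o(B)=o(1)$. Here the domain carries the form $Q$ in case 1 and $\mathcal A/N$ in case 2. The singular-value inequality for a sum of operators now gives, for all $j\ge0$,
$$\sqrt{\lambda_{k+j}}\le(1+\epsilon_B)\sqrt{\ell_k}+\frac{o(1)}{\sqrt{j+1}},\qquad
\sqrt{\ell_{k+j}}\le(1+\epsilon_B)\sqrt{\lambda_k}+\frac{o(1)}{\sqrt{j+1}}.\tag{32}$$

*Step 3: the eigenvalues $\ell_k$.* In this range, either $c\gg\log N$ or $\log k=o(\log N)$, along subsequences. In both cases Lemma 1(d) gives $y_{N-B}\sim L=2\sqrt\kappa$, with $\kappa\asymp k_*$. Pass to a subsequence on which $c/\kappa\to\theta\in[0,1]$. In the basis $h_n$, multiplication by $t$ is the Jacobi matrix $J$ of (10).

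Suppose first that $k\asymp\kappa$. We follow the argument of Kac, Murdock and Szegő [19]. Let ψ be continuous with compact support, and let $p$ be a polynomial. Counting paths in (10) gives, for every integer $j\ge1$,
$$\frac1\kappa\operatorname{tr}\big[\psi(\mathsf A/\kappa)\,p(J/\sqrt\kappa)\,\psi(\mathsf A/\kappa)\big]^j\to\int_0^\infty\!\!\int_0^\pi\big[\psi(s)^2\,p(2\sqrt{\theta+s}\cos\varphi)\big]^j\frac{d\varphi}\pi\,ds .$$
The case $j=1$ shows that the measure $\kappa^{-1}\sum_n\psi((n+1)/\kappa)^2h_n^2\rho$, in the variable $t/\sqrt\kappa$, converges with all its moments. The limit is compactly supported and has no atoms. We can therefore choose $p$ so that $\limsup\kappa^{-1}\|(\chi-p)\psi\|_{\rm HS}^2$ is arbitrarily small. The limiting eigenvalue distribution thus extends from $p$ to χ.

Take $\psi(s)=s^{-1/2}$ on $[\epsilon,1/\epsilon]$, and $0\le\psi(s)\le s^{-1/2}$ elsewhere. Then $\psi(\mathsf A/\kappa)$ differs from $(\mathsf A/\kappa)^{-1/2}$ by an operator of rank at most $\epsilon\kappa$ plus one of norm at most $\sqrt\epsilon$. Letting $\epsilon\to0$, we obtain, for each fixed $y>0$,
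$$\frac1\kappa\,\#\Big\{j:\ell_j>\frac1{\kappa y}\Big\}\to\frac2\pi\int_0^y\arcsin\min\big(1,(\theta+s)^{-1/2}\big)\,ds .$$
The right side is continuous and strictly increasing in $y$, and it is the rescaled form of (6). Hence $\ell_k\sim1/\mu_k$.

Suppose next that $k=o(\kappa)$, which includes fixed $k$. Clearly $\ell_k\le1/k$. For $n\le2k$, every limit of the rescaled measures $h_n^2\rho$ is a spectral measure of the Jacobi matrix with constant off-diagonal entries $\sqrt\theta$, on the half-line or the line. Such a measure gives no mass to $|t|\ge2$. Therefore
$$\epsilon':=\max_{n\le2k}\int(1-\chi)h_n^2\rho\to0 .$$
On polynomials of degree less than $k'\le2k$, we have $\mathsf A\le k'$, and the compression of $1-\chi$ has trace at most $\epsilon'k'$. The min–max principle gives
$$\ell_{k'-\lfloor\sqrt{\epsilon'}k'\rfloor}\ge\frac{1-\sqrt{\epsilon'}}{k'} .$$
Thus $\ell_k\sim1/k\sim1/\mu_k$.

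In both cases $\ell_k\asymp1/k$. Take $j=\lfloor k/B\rfloor$ in (32), using the first inequality with $k-j$ in place of $k$. Let $N\to\infty$ and then $B\to\infty$. This gives $\lambda_k\sim1/\mu_k$ and proves Theorem 2. ∎

### C. Finite ensembles

We use the following result [20]. For $M\ge d$ independent samples of an isotropic log-concave vector in $\mathbb R^d$, the empirical covariance differs from the identity by $O(\sqrt{d/M})$ in norm, with probability tending to one as $d\to\infty$.

Let $\mathbf Z$ be $\mathbf X$ with $\bar x$ subtracted from each row. Let Π project onto the first $d=\lceil\sqrt{kN}\rceil$ eigenvectors of $\mathbf C$. Since $d=o(M)$, the squared singular values of $\mathbf Z\Pi$ are $(1+o(1))M\lambda_j$ for $j\le d$.

By (6), $\mu_k/k$ is nondecreasing in $k$, so $\lambda_d=o(\lambda_k)$. The quoted result in dimension $N$, with rows added if $M<N$, gives
$$\|\mathbf Z(1-\Pi)\|^2\lesssim\max(M,N)\,\lambda_d=o(M\lambda_k).$$
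Hence the $k$th squared singular value of $\mathbf Z$ is $\sim M\lambda_k$. Since $\mathbf X-\mathbf Z$ has rank one, interlacing proves the Corollary when $k\to\infty$.

For fixed $k$, note that $\operatorname{tr}\mathbf C=o(N)$ by Theorem 2. The sample mean $\hat x$ therefore satisfies $|\hat x-\bar x|\to0$, and the estimates above give
$$M^{-1}\mathbf X^T\mathbf X=\hat x\hat x^T+\mathbf C+o(1)$$
in norm. Moreover, $|\bar x|^2\sim\mathbb E|x|^2\sim N(1+c)$, and
$$\mathcal A(\bar x)=|\bar x|^2+N-1+\tfrac12\nu N(N-1)\sim2|\bar x|^2 .$$
The vector $\bar x$ is orthogonal to the constant vector, which is the lowest eigenvector of $\mathcal A$. The next two eigenvalues tend to 2 and 3. So $\bar x/|\bar x|$ approaches the second eigenvector of $\mathcal A$, and hence that of $\mathbf C$.

The diverging rank-one term absorbs this mode and gives $\sigma_1^2/M\sim N(1+c)$. The remaining eigenvalues tend to $1,\frac13,\frac14,\dots$, which proves the Corollary. ∎

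## VII. Conclusions

The cross-over observed in Ref. [3] for the ν-Hermite ensemble follows the explicit curve (7). It results from the competition between the nearest-neighbor entropic term and the inverse-square repulsion in (3). The mean spectrum and ν determine all the partial variances to leading order, with no unfolding.

The cross-over scale is $\nu N+\log N$. The logarithmic part comes from the tails of the level density and is present at $\nu=0$. A short $1/k$ stretch in the scree diagram of an untrimmed spectrum is therefore not, by itself, evidence of level repulsion.

The results are asymptotic, and we give no rate of convergence. They do not cover values of ν that violate (2), or the sparse matrix ensemble also studied in Ref. [3].
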